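# A greedy proof of the bounded-degree matching sparsifier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let every vertex of a graph of arboricity at most $\alpha$ mark $\Delta$ arbitrary incident edges (all of them, if it has fewer), and keep the edges marked by both endpoints. Solomon proved that for $\Delta=O(\alpha/\varepsilon)$ the kept edges contain a $(1+\varepsilon)$-approximate maximum matching. We prove this with one greedy extension and one edge count, using no theorem of matching theory. Solomon's theorem on almost-maximal matchings follows from the same statement. A variant of the argument proves the recent weighted extension of Chen without the matching polytope.

## 1. Introduction

Let $G=(V,E)$ be a finite graph. Write $\mu(G)$ for the size of a maximum matching, and $e(X)$ for the number of edges of $G$ with both ends in $X\subseteq V$. Assume that $G$ has arboricity at most $\alpha$. The only consequence we use is

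$$e(X)\le \alpha|X|\qquad\text{for all }X\subseteq V. \tag{1}$$

Fix an integer $\Delta>2\alpha$. Every vertex $v$ *marks* an arbitrary set of $\min(\deg v,\Delta)$ incident edges. The *sparsifier* $H$ consists of the edges marked by both endpoints, so it has maximum degree at most $\Delta$.

A matching $M$ is *$\eta$-maximal* in a graph if every matching of that graph containing $M$ has at most $(1+\eta)|M|$ edges.

### Previous results

**Solomon** [1] introduced this sparsifier. For $0<\varepsilon\le 1$ and $\Delta=10\alpha(5/\varepsilon+1)$, his main theorem [1, Theorem 3.3] states that

$$\mu(G)\le(1+\varepsilon)\,\mu(H).$$

His proof splits the high-degree vertices according to their number of high-degree neighbours. It then divides the unmatched vertices of one class into "risky" and "safe" ones. It applies a density estimate three times, matches the safe vertices by Hall's theorem, and adds up the errors. A second proof along the same lines shows that every $\eta$-maximal matching of $H$ is $(\varepsilon+3\eta)$-maximal in $G$ [1, Theorem 3.7].

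**Chen** [2, Lemma A.1] gave a different proof, which extends to weighted graphs when each vertex marks its heaviest edges. It partitions the edges into $\alpha$ forests and constructs a fractional solution. It then checks that this solution, scaled by $1-2\alpha/\Delta$, satisfies the degree and odd-set constraints, and applies Edmonds' matching polytope theorem.

### What is new

The contribution of this note is a short proof, from (1) alone, of the following statement.

**Theorem 1.** *For every matching $N$ of $G$, the matching $N\cap H$ extends to a matching $M$ of $H$ with*

$$|M|\ge\Bigl(1-\frac{2\alpha}{\Delta}\Bigr)|N|.$$

It immediately implies both of Solomon's matching theorems.

**Corollary 2.** *Let $\varepsilon>0$ and $\Delta\ge 2\alpha(1+1/\varepsilon)$. Then:*

*(a) $\mu(G)\le(1+\varepsilon)\mu(H)$.*

*(b) Every $\eta$-maximal matching of $H$ is $(\varepsilon+\eta+\varepsilon\eta)$-maximal in $G$.*

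Solomon's value of $\Delta$, rounded either way, satisfies this hypothesis, and $\varepsilon+\eta+\varepsilon\eta\le\varepsilon+2\eta$ when $\varepsilon\le1$. So Corollary 2 contains his theorems at full strength, for general graphs and arbitrary markings.

The factor $1-2\alpha/\Delta$ already occurs in Chen's argument, and we do not claim it as new. The gain is in the proof, which needs no Hall's theorem, forest decomposition, fractional matching or matching polytope, and has no case analysis. The whole proof is in Section 2. Section 3 treats weights and is not needed for Solomon's theorems.

Two ingredients have precedents. Solomon also starts from the surviving part of a matching and adds edges between high-degree and low-degree vertices. Bounding the number of high-degree vertices by a constant multiple of the matching size is standard in work on streaming algorithms; see [3], [4, Lemmas 3 and 4] and [5]. Our observation is that the added edges can be chosen greedily, because a single count at the moment the greedy process stops bounds the entire loss.

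## 2. The proof

Call a vertex *low* if its degree in $G$ is at most $\Delta$, and *high* otherwise. A low vertex marks all its edges, and a high vertex marks exactly $\Delta$.

**Proof of Theorem 1.** Start with $M=N\cap H$. While some edge of $H$ joins an unmatched high vertex to an unmatched low vertex, add it to $M$. Throughout, let $F$ be the set of high vertices not matched by $M$.

Each step raises $|M|$ by one and lowers $|F|$ by one, so $k=|M|+|F|$ never changes. Every edge of $N\setminus H$ has a high endpoint, which lies in $F$ at the start. Hence $k\ge|N|$.

When the process stops, no vertex of $F$ marks an edge to an unmatched low vertex, since that edge would be in $H$ and could be added. So every edge marked by a vertex of $F$ lies inside $V(M)\cup F$. The vertices of $F$ place $\Delta|F|$ marks, and an edge receives two of them only if it lies inside $F$. By (1),

$$\Delta|F|\;\le\; e\bigl(V(M)\cup F\bigr)+e(F)\;\le\;\alpha\bigl(2|M|+|F|\bigr)+\alpha|F|\;=\;2\alpha k .$$

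Therefore $|M|=k-|F|\ge(1-2\alpha/\Delta)\,k\ge(1-2\alpha/\Delta)\,|N|$. ∎

**Proof of Corollary 2.** The hypothesis says that $1-2\alpha/\Delta\ge1/(1+\varepsilon)$, so Theorem 1 gives $|N|\le(1+\varepsilon)|M|$. For (a), take $N$ to be a maximum matching. For (b), let $M_0$ be $\eta$-maximal in $H$, and let $N\supseteq M_0$ be any matching of $G$. Then $M\supseteq N\cap H\supseteq M_0$, so

$$|N|\le(1+\varepsilon)|M|\le(1+\varepsilon)(1+\eta)|M_0|. \qquad ∎$$

**Remark (the constant).** For integer $\alpha\geq 1$, the bound on $\Delta$ in Corollary 2(a) is optimal up to a factor of $2(1+\varepsilon)$. Take a complete bipartite graph with sides $A$ and $B$, where $|A|=\alpha$ and $|B|=\Delta$. Attach one leaf to each vertex of $A$ and $\Delta$ leaves to each vertex of $B$. The arboricity is at most $\alpha$, since the $A$–$B$ edges form $\alpha$ stars and pendant edges create no cycles.

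Let the vertices of $A$ mark their edges to $B$, and let those of $B$ mark their pendant edges. Then $\mu(G)=\Delta+\alpha$ and $\mu(H)=\Delta$. So $\Delta\ge\alpha/\varepsilon$ is necessary.

## 3. Weighted graphs

Now give the edges positive weights $w$. Let each vertex $v$ mark its $\min(\deg v,\Delta)$ heaviest edges, breaking ties arbitrarily. This is Chen's sparsifier [2]. The same count proves its guarantee, and does so at all weight thresholds simultaneously. For an edge set $A$, write $A_{\ge t}=\{e\in A:w(e)\ge t\}$.

**Theorem 3.** *For every matching $N$ of $G$ there is a matching $M$ of $H$ such that*

$$|M_{\ge t}|\ge\Bigl(1-\frac{2\alpha}{\Delta}\Bigr)|N_{\ge t}|\qquad\text{for all }t>0.$$

*In particular, $w(M)\ge(1-2\alpha/\Delta)\,w(N)$.*

**Proof.** For a high vertex $v$, let $\tau(v)$ be the largest weight of an edge at $v$ that $v$ does not mark. For a low vertex, let $\tau(v)=0$. Then $v$ marks every incident edge heavier than $\tau(v)$, and no edge lighter than $\tau(v)$.

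Create the following *jobs*:

- each edge $uv\in N$ with $w(uv)>\max(\tau(u),\tau(v))$, with priority $w(uv)$;
- each high vertex $v$ not on such an edge, with priority $\tau(v)$.

The jobs are vertex-disjoint. Let $p(v)$ be the priority of the job containing $v$, or $0$ if there is none. Then $p(v)\ge\tau(v)$ for every vertex $v$.

*The greedy process.* Start with $M=\emptyset$ and go through the jobs in nonincreasing order of priority. Skip a job if one of its vertices is already matched. Otherwise:

- For an edge job, add the edge to $M$. It is marked by both endpoints.
- For a vertex job $v$, consider the unmatched vertices $u$ such that $v$ marks $vu$ and $p(u)<p(v)$. If there are any, select one with least $p(u)$ as the *partner* of $v$, and add $vu$ to $M$. This edge is also marked by $u$, since $w(vu)\ge\tau(v)=p(v)>p(u)\ge\tau(u)$.

Thus $M$ is a matching of $H$, and each of its edges weighs at least the priority of the job that added it.

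*The count.* Fix $t>0$, and consider only the jobs of priority at least $t$. Let $k$ be their number, $P$ the set of their vertices, and $M'\subseteq M_{\ge t}$ the set of edges they add. Every edge of $N_{\ge t}$ either is one of these jobs or has an endpoint that is one. Hence $k\ge|N_{\ge t}|$.

Let $F$ consist of those vertex jobs among the $k$ that were not skipped and did not select a partner outside $P$. Put $X=P\cup V(M')$. We have three facts.

1. *$|M'|\ge k-|F|$.* A job that adds no edge either found no partner or was skipped. In the first case it belongs to $F$, and we charge it to itself. In the second case one of its vertices was selected by an earlier vertex job. That earlier job has its partner in $P$, so it belongs to $F$, and we charge it. No member of $F$ is charged twice.

2. *$|X|\le 2k-|F|$.* Each job contributes to $X$ its own vertices and possibly a partner outside $P$. This is at most two vertices, and only one for a job in $F$.

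3. *Every edge marked by a vertex of $F$ lies inside $X$.* Suppose that $v\in F$ marks $vu$ with $u\notin X$. Then $u$ was unmatched at the turn of $v$, and $p(u)<t\le p(v)$. So $v$ selected a partner $u'$ with $p(u')\le p(u)<t$. This partner lies outside $P$, contradicting $v\in F$.

As in Section 2,

$$\Delta|F|\le e(X)+e(F)\le\alpha(2k-|F|)+\alpha|F|=2\alpha k.$$

Hence $|M_{\ge t}|\ge k-|F|\ge(1-2\alpha/\Delta)|N_{\ge t}|$. The last assertion of the theorem follows from $w(A)=\int_0^\infty|A_{\ge t}|\,dt$. ∎

## Appendix. The vertex cover and independent set sparsifiers

The other two sparsifiers in [1] already have short proofs. For completeness we give Solomon's arguments in condensed form, with no claim of novelty. Given a threshold $D$, let $S$ be the set of vertices of degree at least $D$, and let $L=V\setminus S$. Let $t\ge1$ and $\varepsilon>0$.

**Vertex cover.** *Assume (1) and $D\ge\alpha(1+1/\varepsilon)$. If $C$ is a $t$-approximate minimum vertex cover of $G[L]$, then $C\cup S$ is a $(t+\varepsilon)$-approximate minimum vertex cover of $G$.*

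*Proof.* Clearly $C\cup S$ covers $G$. Let $C^*$ be a minimum vertex cover of $G$, and let $U=S\setminus C^*$. All edges at $U$ lead to $C^*$, so $D|U|\le e(U\cup C^*)\le\alpha(|U|+|C^*|)$. This gives $|U|\le\varepsilon|C^*|$. Since $C^*\cap L$ covers $G[L]$,

$$|C\cup S|\le t|C^*\cap L|+|C^*\cap S|+|U|\le(t+\varepsilon)|C^*|.\qquad ∎$$

**Independent set.** *Assume only that $G$ has average degree at most $\beta$, where $\beta>0$, and let $D\ge\beta(1+(\beta+1)/\varepsilon)$. Then a $t$-approximate maximum independent set of $G[L]$ is $t(1+\varepsilon)$-approximate in $G$.*

*Proof.* Summing degrees gives $D|S|+2e(L)\le\beta(|S|+|L|)$. Hence $|S|\le\varepsilon|L|/(\beta+1)$ and $2e(L)\le\beta|L|$. By Turán's theorem, an $n$-vertex graph of average degree at most $\beta$ has an independent set of size at least $n/(\beta+1)$. So the independence number $a$ of $G[L]$ satisfies $|S|\le\varepsilon a$, and the independence number of $G$ is at most $a+|S|\le(1+\varepsilon)a$. ∎
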